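\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bp}{{\bf p}}
\newcommand{\hk}{\hat{\bf k}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{result}{Result}

\title{Degeneracy and termination of flavor waves for thermal neutrino spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The frequency of a flavor wave in a neutrino plasma is singular where two modes merge and where a damped mode ends on a branch cut. For massive neutrinos, these singularities have been located only for model distributions of the vacuum frequency. We derive them for Fermi--Dirac and pinched energy spectra, using the full dielectric tensor and no angular symmetry. \textit{i)} For small masses, the superluminal degeneracies of the fast limit survive only near the zeros of one angular integral over the lepton number of the softest particles. If this lepton number has no angular crossing, none survives. If it has one, exact degeneracy lines can occur, and we construct an example. Elsewhere a gap opens, proportional to $(\delta m^2)^{3/2}$ for thermal spectra. \textit{ii)} Masses neither remove nor displace the branch points on the light cone. They turn them into accumulation points of infinitely many Landau-damped modes, whose damping rates decrease as $1/n$. Along a generic direction of propagation there are infinitely many termination points. We obtain their wavenumbers in closed asymptotic form and find them independent of $\delta m^2$ at leading order. No finite sum of Gaussians or Lorentzians reproduces this accumulation.}

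\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In supernovae (SNe) and neutron star mergers, neutrinos are dense enough to refract one another. The resulting potential, of order
\begin{equation}
\mu=\sqrt2\,G_F n_\nu
\end{equation}
for a number density $n_\nu$, makes the neutrino gas a collisionless plasma. Its collective excitations are flavor waves, or flavomons~\cite{Flavomons}. Their dispersion relation~\cite{Izaguirre,FastI} is fixed by the difference in lepton number (DLN) between two flavors.

A branch $\omega_\bk$ of this relation can become singular by merging with another branch (\textit{degeneracy}) or by running into a cut of the flavor dielectric function (\textit{termination}). Both matter for wave transport, because matter gradients sweep a wave through wavevector space~\cite{Rays} and an adiabatic description fails at such points~\cite{JohnsKost,KJD}. In the fast limit of massless neutrinos they are well understood~\cite{Yi,FastI,FastII}.

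For massive neutrinos with a continuous spectrum~\cite{Unified}, the answer depends on the distribution of the vacuum frequency $w$. Kost and Duan~\cite{KostDuan} found that a Gaussian distribution gives infinite ladders of increasingly damped modes, which do not terminate. Fiorillo~\cite{Fiorillo} showed that termination reappears when the distribution has singularities at complex $w$, and worked out the Lorentzian case, where the branch points move below the real axis. He also argued, by counting parameters, that masses reduce the degeneracy surfaces of the fast limit at most to lines.

Two questions were left open in Ref.~\cite{Fiorillo}. The first is whether degeneracy lines actually exist, and where. The second concerns physical spectra. Since neutrinos and antineutrinos meet at $w=0$, singularities were expected to persist, but their nature was not determined and no mode was shown to terminate. The local analysis given there assumes a pole or a power-law branch point. A thermal distribution behaves instead as $w^{-4}e^{-{\rm const}/|w|}$, which vanishes at $w=0$ with all its derivatives.

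Here we answer both questions for Fermi--Dirac and pinched spectra. We give a criterion that locates the degeneracy lines, and use it both to exclude them for a large class of plasmas and to prove that they exist for others. We then show that infinitely many modes accumulate on the light cone with vanishing damping rate, and that there are infinitely many termination points, which we locate. All results are derived analytically.

Section~\ref{sec:dr} defines the dispersion relation and the spectra. Sections~\ref{sec:deg} and~\ref{sec:term} treat degeneracy and termination. Section~\ref{sec:ex} works out two examples, and Sec.~\ref{sec:sum} discusses the results and their limits.

\section{The dispersion relation for physical spectra}\label{sec:dr}

\subsection{Linear response}

We consider two flavors in a homogeneous, collisionless and flavor-diagonal background, and absorb the diagonal potentials in $\omega$ and $\bk$. With $v^\mu=(1,\bv)$, $|\bv|=1$, and signature $(+,-,-,-)$, flavor waves are the zeros of~\cite{FastI,Fiorillo}
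\begin{equation}\label{eq:Phi}
\Phi(\omega,\bk)=\det\left(\delta^\mu_\nu-\chi^\mu{}_\nu\right),\qquad
\chi^{\mu\nu}=\sqrt2\,G_F\sum_\bp\frac{D_\bp\,v^\mu v^\nu}{\omega-\bk\cdot\bv-w}.
\end{equation}
Here $D_\bp$ is the DLN, and the phase-space sum includes antineutrinos. A particle of energy $E$ has
\begin{equation}
w=\frac{\sigma a}{E},\qquad a=\frac12\,|\delta m^2\cos2\theta_V| .
\end{equation}
In normal ordering $\sigma=+1$ for neutrinos and $\sigma=-1$ for antineutrinos. Inverted ordering exchanges the signs.

Equation~\eqref{eq:Phi} holds for $\im\omega>0$. As in Ref.~\cite{Fiorillo}, we continue it downward along vertical lines, so that a vertical cut hangs from each branch point. This defines the \textit{physical sheet}. A mode terminates when it reaches one of these cuts.

\subsection{Quasi-thermal spectra}

We write the DLN as a finite sum over species $s$, such as $\nu_e$, $\nu_\mu$ and their antiparticles,
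\begin{equation}\label{eq:spectra}
\sqrt2\,G_F\sum_\bp D_\bp\ \to\ \sum_s\int d\Omega\,A_s(\bv)\int_0^\infty dE\,f_s(E),\qquad
f_s(E)=\frac{E^{\alpha_s}}{e^{E/T_s}+q_s}.
\end{equation}
Pinched spectra~\cite{Keil} have $q_s=0$ and $\alpha_s>0$, with $\alpha_s=2$ for Maxwell--Boltzmann. Fermi--Dirac spectra have $\alpha_s=2$ and $q_s=e^{\eta_s}$, and possess poles at $E=T_s[\eta_s+i\pi(2m+1)]$. The angular distributions $A_s$ carry the sign of the DLN and are arbitrary real-analytic functions on the sphere.

Each species has a sign $\sigma_s$, and its frequency distribution is
\begin{equation}\label{eq:ns}
n_s(w)=\frac{a}{w^2}\,f_s\!\left(\frac{\sigma_s a}{w}\right)\quad\text{for }\sigma_sw>0,
\end{equation}
and zero otherwise. It is smooth and bounded on the real line and falls as $|w|^{-2-\alpha_s}$.

The function $\chi(-\omega^*,-\bk)^*$ is the susceptibility of the plasma with $(A_s,\sigma_s)\to(-A_s,-\sigma_s)$. It therefore suffices to study positive frequencies.

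\subsection{Continuation across the real axis}

For $\im\omega>0$ we may rotate the energy contour to the ray $\arg E=\sigma_s\vartheta$, with $0<\vartheta<\pi/2$ small enough to avoid the poles of $f_s$. The denominator of Eq.~\eqref{eq:Phi} keeps a positive imaginary part during the rotation. Thus
\begin{equation}\label{eq:rot}
\chi^{\mu\nu}=\sum_s\int d\Omega\,A_s\,v^\mu v^\nu K_s(\omega-\bk\cdot\bv),\qquad
K_s(x)=\int_0^{e^{i\sigma_s\vartheta}\infty}\frac{f_s(E)\,dE}{x-\sigma_sa/E}.
\end{equation}
In the sector $|\arg x|<\vartheta/2$ the denominator obeys $|x-w|\ge\sin(\vartheta/2)\max(|x|,|w|)$. Hence $K_s$ is analytic and bounded there. The identity $1/(x-w)=1/x+w/[x(x-w)]$ also gives
\begin{equation}\label{eq:Kfast}
K_s(x)=\frac1x\int_0^\infty f_s\,dE+O\!\left(\frac{a}{|x|^2}\right).
\end{equation}

\section{Degeneracy singularities}\label{sec:deg}

In this section we take $a\to0$ at fixed $A_s$ and $f_s$, which corresponds to the SN hierarchy $w\ll\mu$. The subscript $f$ denotes the fast limit $a=0$.

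\subsection{Fast limit}

Outside the light cone, $\Phi_f$ is analytic, and real for real arguments. We call a real point $(\omega_0,\bk_0)$ with $\omega_0>|\bk_0|$ a \textit{regular degeneracy} if
\begin{equation}\label{eq:regular}
\Phi_f=\partial_\omega\Phi_f=0,\qquad \partial_\omega^2\Phi_f\neq0,\qquad \partial_\bk\Phi_f\neq0 .
\end{equation}
These are the square-root points of Refs.~\cite{Yi,FastII}. Let $\omega_f(\bk)$ be the nearby solution of $\partial_\omega\Phi_f=0$, and let $V_f(\bk)=\Phi_f(\omega_f(\bk),\bk)$. Since $\partial_\bk V_f=\partial_\bk\Phi_f\ne0$, the equation $V_f=0$ defines a smooth surface $\Sigma$. This is the degeneracy surface of Ref.~\cite{Fiorillo}.

A change of the susceptibility changes the determinant by $\delta\Phi=-\mathrm{tr}[\mathrm{adj}(1-\chi_f)\,\delta\chi]$. On $\Sigma$ the adjugate cannot vanish, because $\partial_\bk\Phi_f\neq0$. The real symmetric tensor $g^{\mu\nu}-\chi_f^{\mu\nu}$ therefore has rank three, and its kernel is spanned by a real polarization vector $\psi$. It follows that on $\Sigma$
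\begin{equation}\label{eq:adj}
\mathrm{adj}(1-\chi_f)^\mu{}_\nu=c\,\psi^\mu\psi_\nu,\qquad
\delta\Phi=-c\,\psi_\mu\psi_\nu\,\delta\chi^{\mu\nu},
\end{equation}
with $c$ real and nonzero.

\subsection{Nonzero neutrino masses}

Choose a complex neighborhood of $(\omega_0,\bk_0)$ in which $x=\omega-\bk\cdot\bv$ stays in the sector $|\arg x|<\vartheta/2$, away from zero, for all $\bv$. The estimates below are uniform in this neighborhood. By Eq.~\eqref{eq:Kfast}, $\chi=\chi_f+O(a)$.

For real arguments, the imaginary part of $\chi$ is
\begin{equation}
\chi_I^{\mu\nu}=-\pi\sum_{\sigma_s=+1}\int d\Omega\,A_s\,v^\mu v^\nu\,n_s(x).
\end{equation}
This formula extends analytically to the neighborhood. Then $\chi_R=\chi-i\chi_I$ is analytic, and real for real arguments, and so is $\Phi_R=\det(1-\chi_R)$.

We assume that some species has $\sigma_s=+1$, since otherwise $\chi_I=0$ and the surface is only shifted. Let $\beta$ be the smallest $\alpha_s$ among these species, so that $\beta=2$ for thermal spectra. The DLN of the softest such particles is $E^\beta D_{\rm low}(\bv)\,dE\,d\Omega$, with
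\begin{equation}
D_{\rm low}(\bv)=\sum_{\sigma_s=+1,\ \alpha_s=\beta}\frac{A_s(\bv)}{1+q_s}.
\end{equation}
Equation~\eqref{eq:ns} gives $n_s(x)=a^{\alpha_s+1}x^{-\alpha_s-2}[1+O(a)]/(1+q_s)$. Expanding the determinant in $\chi_I$, we find
\begin{equation}\label{eq:PhiRI}
\Phi=\Phi_R+ia^{\beta+1}[W+o(1)],\qquad
W=\pi\int d\Omega\,D_{\rm low}\,\frac{v_\mu\,\mathrm{adj}(1-\chi_f)^\mu{}_\nu\,v^\nu}{x^{\beta+2}} .
\end{equation}
All the larger mass corrections are contained in $\Phi_R$, and we do not need to compute them. On $\Sigma$, Eq.~\eqref{eq:adj} gives $W=\pi c\Lambda$, where
\begin{equation}\label{eq:Lambda}
\Lambda(\bk)=\int d\Omega\,D_{\rm low}(\bv)\,\frac{(\psi\cdot v)^2}{(\omega_f-\bk\cdot\bv)^{\beta+2}} .
\end{equation}

For a small neighborhood and small $a$, Rouch\'e's theorem shows that $\Phi$ has two zeros $\omega_\pm(\bk)$ near $\omega_0$, and that $\partial_\omega\Phi$ has one, $\omega_c(\bk)$. The two modes are degenerate exactly when $V(\bk)=\Phi(\omega_c,\bk)$ vanishes. Expanding about $\omega_c$,
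\begin{equation}\label{eq:split}
(\omega_+-\omega_-)^2=-\frac{8V}{\partial_\omega^2\Phi(\omega_c,\bk)}\,[1+O(V)].
\end{equation}
Define $\omega_{c,R}$ and $V_R$ in the same way from $\Phi_R$. For real $\bk$ both are real, since the unique zero of $\partial_\omega\Phi_R$ must equal its complex conjugate. By Eq.~\eqref{eq:PhiRI}, $\omega_c-\omega_{c,R}=O(a^{\beta+1})$, and this shift changes $\Phi_R$ only at second order. Therefore $V=V_R+ia^{\beta+1}[W(\omega_f,\bk)+o(1)]$, and for real $\bk$
\begin{equation}\label{eq:C1}
\left(\re V,\ a^{-\beta-1}\,\im V\right)\ \longrightarrow\ \left(V_f,\ W(\omega_f,\bk)\right).
\end{equation}
The first derivatives converge too, by Cauchy's estimate, because the expansion holds for complex $\bk$.

Suppose first that $\Lambda(\bk_0)\neq0$. Then $\im V\ne0$ in a fixed neighborhood of $\bk_0$, so there is no degeneracy there. On a short segment crossing $\Sigma$ transversally at $\bk_0$, $\re V$ has a zero, at which $|V|=O(a^{\beta+1})$. This zero and the point of smallest splitting both tend to $\bk_0$. Since $|V|\ge|\im V|$, with equality at the zero, the smallest splitting follows from Eq.~\eqref{eq:split} with $|V|=a^{\beta+1}[\pi|c\Lambda|+o(1)]$.

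Suppose instead that $\Lambda(\bk_0)=0$, with nonzero gradient along $\Sigma$. The limiting map in Eq.~\eqref{eq:C1} then vanishes at $\bk_0$ and has rank two. By the implicit function theorem, its curve of zeros persists for small $a$. We have obtained the following.

\begin{result}\label{res:deg}
Let $(\omega_0,\bk_0)$ be a regular degeneracy of the fast limit. For all sufficiently small $a>0$:
\begin{enumerate}
\item[(a)] If $\Lambda(\bk_0)\neq0$, the two modes are nowhere degenerate in a neighborhood of $\bk_0$ that is independent of $a$. Their smallest separation on a segment crossing $\Sigma$ transversally at $\bk_0$ is
\begin{equation}\label{eq:gap}
\min|\omega_+-\omega_-|=a^{(\beta+1)/2}\left|\frac{8\pi c\,\Lambda}{\partial_\omega^2\Phi_f}\right|^{1/2}[1+o(1)] .
\end{equation}
\item[(b)] If $\Lambda(\bk_0)=0$ and the gradient of $\Lambda$ along $\Sigma$ is nonzero, the exact degeneracies near $\bk_0$ form a smooth curve. It tends to the nodal line of $\Lambda$ as $a\to0$.
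\end{enumerate}
\end{result}

The weight multiplying $D_{\rm low}$ in Eq.~\eqref{eq:Lambda} is positive, except at most on a circle. If $D_{\rm low}$ has one sign and is not identically zero, case (a) thus holds at every regular degeneracy. A surviving line requires an angular crossing among the softest neutrinos alone, or the softest antineutrinos alone, depending on the sign of the frequency. A crossing of the energy-integrated DLN is not enough.

That the gap is set by the low-energy tail was noted in Ref.~\cite{Fiorillo}, and the same tail damps isolated superluminal modes~\cite{KostDuan}. For thermal spectra, Eq.~\eqref{eq:gap} is of order $\mu(w/\mu)^{3/2}$. A Lorentzian of width $\Gamma\sim w$ has a $w^{-2}$ tail, for which the estimate of Ref.~\cite{Fiorillo} is of order $\mu(w/\mu)^{1/2}$, larger by the factor $\mu/w$.

\section{Termination singularities}\label{sec:term}

We now keep $a$ fixed, without assuming that it is small, and measure energies in any fixed unit. We fix a direction $\hk$ and set $k=|\bk|$, $\kappa^\mu=(1,\hk)$ and $u=\hk\cdot\bv$. Throughout this section we assume that species with the same $\sigma_s$ have distinct pairs $(\alpha_s,T_s)$, and that
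\begin{equation}\label{eq:generic}
\hat A_s\equiv A_s(\hk)\neq0,\qquad
D_\kappa\equiv\sum_s\int d\Omega\,(1-u)A_s\int_0^\infty f_s\,dE\neq0 .
\end{equation}
Equation~\eqref{eq:generic} holds for almost every direction, unless the total DLN four-current vanishes.

\subsection{The susceptibility near the light cone}\label{sec:cone}

Integrating over the azimuth around $\hk$ defines $h_s^{\mu\nu}(u)=\int d\varphi\,A_sv^\mu v^\nu$. These functions are analytic in a complex neighborhood of $[-1,1]$. At the endpoints this follows by expanding in the transverse velocity, since only powers of $1-u^2$ survive the integration. In particular,
\begin{equation}\label{eq:h1}
h_s^{\mu\nu}(1)=2\pi\hat A_s\,\kappa^\mu\kappa^\nu .
\end{equation}
This rank-one structure also underlies the near-luminal approximation of Ref.~\cite{Rays}.

Following Ref.~\cite{KostDuan}, we write $\chi$ for $\im\omega>0$ as the Cauchy integral of a convolved distribution. Omitting indices,
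\begin{equation}\label{eq:cauchy}
\mathcal C(\omega)=\int_{-\infty}^{+\infty}\frac{G(x)\,dx}{\omega-x},\qquad
G(x)=\sum_s\int_{-1}^{1}du\,h_s(u)\,n_s(x-ku).
\end{equation}
Set $x=k+z$ and integrate over $w=x-ku$, which runs from $z$ to $z+2k$. For small real $z$ we can split this integral at $w=0$, obtaining $G(k+z)=G_0(z)-S(z)$ with
\begin{equation}\label{eq:G0S}
G_0=\frac1k\sum_s\int_0^{z+2k}\!dw\,n_s(w)\,h_s\!\left(1+\frac{z-w}{k}\right),\qquad
S=\frac1k\sum_s\int_0^{z}\!dw\,n_s(w)\,h_s\!\left(1+\frac{z-w}{k}\right).
\end{equation}
The function $G_0$ is analytic in a disk around $z=0$, because $h_s$ is analytic and $n_s$ is analytic at $w=2k$.

The function $S$ involves only the species with $\sigma_s=\sigma\equiv\mathrm{sgn}\,z$. In terms of the resonant energy $E=\sigma a/z$,
\begin{equation}\label{eq:S}
S=\frac{\sigma}{k}\sum_{\sigma_s=\sigma}\int_0^\infty dt\,f_s(E+t)\,h_s(u_t),\qquad
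u_t=1+\frac{\sigma a}{k}\left(\frac1E-\frac1{E+t}\right).
\end{equation}
Let $E_\sigma$ be the largest of $0$ and the chemical potentials $\eta_sT_s$ of the Fermi--Dirac species with $\sigma_s=\sigma$. For small $|z|$, Eq.~\eqref{eq:S} is analytic in the region $\re E>E_\sigma$. In the $z$ plane this region is convex and symmetric about the real axis, so each of its points is reached vertically from that axis. By the Plemelj formula, on its lower half the physical sheet is given by
\begin{equation}\label{eq:decomp}
\chi(k+z)=R(z)+2\pi i\,S(z),\qquad R(z)=\mathcal C(k+z)-2\pi i\,G_0(z).
\end{equation}
Here $\mathcal C$ is the integral~\eqref{eq:cauchy} evaluated directly for $\im z<0$. Thus $R$ is analytic in a whole lower half disk. Since $G$ is smooth, $R$ is continuous up to the real axis, with
\begin{equation}
R(0)=\chi(k+i0)\equiv\chi_0 .
\end{equation}

The splitting already shows that the light cone is singular. On the real axis, $S^{00}$ vanishes faster than any power of $z$, because all energy moments are finite. It is nonzero for small $z$ on any populated side, because one species dominates at high energy. Hence $G^{00}=-\im\chi^{00}/\pi$ is continuous but not analytic at $\omega=k$, and $\chi$ has no meromorphic continuation to a neighborhood of this point. This proves the expectation of Ref.~\cite{Fiorillo}. The argument does not use the form~\eqref{eq:spectra}. It applies to any positive spectra that are real analytic for $E>0$ and have finite moments, with one species dominant at high energy.

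A cut therefore starts at $\omega=k$. Fermi--Dirac poles with $\re E\ge0$ add logarithmic branch points of Eq.~\eqref{eq:S}, as the rule of Ref.~\cite{Fiorillo} predicts, and these accumulate at $\omega=k$. Even without such poles, the line $\re z=0$ is a true discontinuity. Otherwise $z^NS^{00}$ would be bounded and analytic in a half disk for some $N$, and $O(e^{-{\rm const}/|z|})$ on its diameter. The logarithm of its modulus would not be integrable on the boundary, which forces such a function to vanish identically.

\subsection{Large wavenumbers}

We will need two properties of $R$ for $k\to\infty$, uniformly for $|z|\le1$ and $\im z\le0$:
\begin{equation}\label{eq:Rlarge}
R^{\mu\nu}=O\!\left(\frac{\ln k}{k}\right),\qquad k\,\kappa_\mu\kappa_\nu R^{\mu\nu}\to D_\kappa .
\end{equation}
The term $G_0$ is $O(1/k)$ by inspection. Contraction with $\kappa_\mu\kappa_\nu$ inserts the factor $(w-z)^2/k^2$ in its integrand. This factor is bounded and tends to zero at fixed $w$, so the contraction is $o(1/k)$.

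For the Cauchy integral we write
\begin{equation}
\mathcal C=\frac1k\sum_s\int dw\,n_s(w)\,J_s\!\left(1+\frac{z-w}{k}\right),\qquad J_s(r)=\int_{-1}^1\frac{h_s(u)\,du}{r-u}.
\end{equation}
Off the segment $[-1,1]$, $|J_s|$ is bounded by a constant times $1+\ln^+|r-1|^{-1}+\ln^+|r+1|^{-1}$, where $\ln^+=\max(\ln,0)$. Since $n_s$ is bounded and integrable, each logarithm integrates to $O(\ln k)$. This gives the first property.

After contraction, $h_s$ becomes $(1-u)^2h_s^{00}$. The first logarithm is then absent, and $J_s$ is continuous at $r=1$ with value $\int(1-u)h_s^{00}\,du$. The second logarithm is nonzero only for $w>k-1$, where $n_s=O(k^{-2})$, so it contributes $O(1/k)$ to the integral over $w$. Dominated convergence gives the second property.

Now define
\begin{equation}\label{eq:Q}
\Phi_0=\det(1-\chi_0),\qquad Q=\kappa_\mu\left[(1-\chi_0)^{-1}\right]^\mu{}_\nu\,\kappa^\nu .
\end{equation}
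Equation~\eqref{eq:rot}, with argument $k(1-u)$, shows that $\chi_0$ is analytic in $k$ for $k>0$. So are $\Phi_0$ and $\Phi_0Q$, which are polynomials in $\chi_0$. Because $\kappa$ is null, Eq.~\eqref{eq:Rlarge} gives $\Phi_0\to1$ and $kQ\to D_\kappa\neq0$. Hence $\Phi_0$ and $Q$ are finite and nonzero for all $k>0$, apart from isolated values.

\subsection{Accumulation of modes on the light cone}

The singular term $S$ is exponentially small on the real axis. At complex energy, however, its size is $|E|^{\alpha_s}e^{-\re E/T_s}$. It is of order one along a curve $\re E\simeq\alpha_sT_s\ln|E|$, which lies on the physical sheet for large $|E|$. We look for modes there.

Fix a non-exceptional $k$ and a sign $\sigma$. Suppose that, among the species with this sign, a single one has the largest product $\alpha_sT_s$. Denote its parameters by $\alpha$, $T$ and $\hat A$, and set
\begin{equation}\label{eq:xi}
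\xi_n=2\pi i\sigma n+\alpha\ln(2\pi i\sigma n)+\ln b,\qquad b=\frac{4\pi^2i\sigma\,\hat A\,T^{\alpha+1}\,Q}{k},
\end{equation}
with principal logarithms. Take $E=T(\xi_n+\tau)$ with $|\tau|\le1$, and let $n\to\infty$. Then $\re E=\alpha T\ln n+O(1)$ exceeds $E_\sigma$, and $z\to0$ from below, so Eq.~\eqref{eq:decomp} applies.

In this limit $R\to\chi_0$, and $|u_t-1|\le2|z|/k\to0$. Since $\re E\to\infty$, the term $q_s$ in $f_s$ is negligible, and dominated convergence gives
\begin{equation}
\int_0^\infty f_s(E+t)\,dt=T_s\,E^{\alpha_s}e^{-E/T_s}[1+o(1)],\qquad
\int_0^\infty|f_s(E+t)|\,dt=O\!\left(n^{\alpha_s-\alpha T/T_s}\right).
\end{equation}
The last exponent is zero for the selected species and negative for the others. Moreover, $(E/T)^\alpha e^{-E/T}\to e^{-\tau}/b$ by Eq.~\eqref{eq:xi}. Using Eq.~\eqref{eq:h1} and the determinant of a rank-one perturbation, we obtain, uniformly in $\tau$,
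\begin{equation}
\chi^{\mu\nu}\to\chi_0^{\mu\nu}+\frac{e^{-\tau}}{Q}\,\kappa^\mu\kappa^\nu,\qquad
\Phi\to\Phi_0\left(1-e^{-\tau}\right).
\end{equation}
The limit has a single, simple zero in the disk, at $\tau=0$. By Hurwitz's theorem, $\Phi$ has exactly one zero there for every large $n$, and it tends to $\tau=0$. This proves our second result.

\begin{result}\label{res:tower}
Suppose that a single species with $\sigma_s=\sigma$ has the largest $\alpha_sT_s$. For every $k>0$, apart from isolated values, the physical sheet contains an infinite sequence of simple modes
\begin{equation}
\omega_n=k+\frac{\sigma\,w_T}{\xi_n+o(1)},\qquad w_T=\frac aT,
\end{equation}
with $\xi_n$ given by Eq.~\eqref{eq:xi}. They converge to the light cone, with
\begin{equation}\label{eq:tower}
\im\omega_n\simeq-\frac{w_T}{2\pi n},\qquad
\re\omega_n-k\simeq\sigma\,w_T\,\frac{\alpha\ln n}{(2\pi n)^2}.
\end{equation}
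\end{result}

The leading terms~\eqref{eq:tower} depend neither on the neutrino density nor on the angular distribution. In normal ordering, neutrinos produce a sequence just outside the upper light cone and antineutrinos a sequence just inside it. Two more sequences lie at $\omega=-k$.

\subsection{Abrupt termination}

We next show that infinitely many modes reach a cut. Fix $\sigma$, and assume that the species with this sign are either all pinched or all Fermi--Dirac. Let $\alpha$ now denote their largest exponent, and $\mathcal S$ the set of species that attain it. We assume that the numbers $1/T_s$, $s\in\mathcal S$, are linearly independent over the rationals. This is no restriction if $\mathcal S$ has one element. For two elements it means that the temperature ratio is irrational.

By Kronecker's theorem~\cite{HardyWright}, for any phases $\phi_s$ there is then a sequence $y_n\to+\infty$ with
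\begin{equation}
e^{-i\sigma y_n/T_s}\to e^{i\phi_s}\qquad(s\in\mathcal S).
\end{equation}
If $\mathcal S$ has one element, we can take $y_n=2\pi nT+{\rm const}$. We consider the joint limit $n\to\infty$ with
\begin{equation}\label{eq:scaling}
E=E_\sigma+i\sigma y_n+\tau,\qquad k^2=\ell\,y_n^\alpha ,
\end{equation}
where $\tau$ lies in a small disk $|\tau|\le\rho$ and $\ell$ in a compact positive interval.

For Fermi--Dirac spectra we will choose $|\phi_s|\le2\pi/3$. For small $\rho$, the path in Eq.~\eqref{eq:S} then stays a finite distance from all poles. Equation~\eqref{eq:decomp} thus defines an analytic function on the whole disk. It agrees with the physical sheet for $\re\tau>0$, and beyond that up to the first cut.

\subsubsection{Limiting dispersion relation}

In the limit~\eqref{eq:scaling}, $S$ grows as $k$, so its subleading components need to be controlled. We use the light-cone components $v^+=(1+u)/2$ and $v^-=\kappa\cdot v=1-u$, together with the transverse components $v^i$. The metric has $g_{+-}=1$ and $g_{++}=g_{--}=0$. The boost
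\begin{equation}\label{eq:boost}
v^+\to k^{-1/2}\,v^+,\qquad v^-\to k^{1/2}\,v^-,
\end{equation}
applied to both indices of $\chi$, leaves $\Phi$ unchanged. After the boost, Eq.~\eqref{eq:Rlarge} says that $R^{--}\to D_\kappa$, while all other components of $R$ tend to zero.

In Eq.~\eqref{eq:S} we have
\begin{equation}
\frac1k\int_0^\infty|f_s(E+t)|\,dt=O\!\left(\frac{y_n^{\alpha_s}}{k}\right)=O(k),\qquad
|u_t-1|\le\delta\equiv\frac{2a}{k\,|\im E|}.
\end{equation}
By Eq.~\eqref{eq:h1}, $h_s^{++}=2\pi\hat A_s+O(\delta)$, while $h_s^{+-}$, $h_s^{+i}$ and $h_s^{ij}$ are $O(\delta)$. The components $h_s^{-i}=(1-u)h_s^{0i}$ and $h_s^{--}=(1-u)^2h_s^{00}$ are $O(\delta^2)$. After the boost, everything in $S$ except the leading term of $S^{++}$ is therefore $O(k\delta)+O(k^2\delta^2)=O(1/y_n)$.

Only the boosted $\chi^{++}$ and $\chi^{--}$ survive, and the determinant tends to $1-\chi^{++}\chi^{--}$. In $S^{++}$ the species outside $\mathcal S$ drop out, and $(E+t)^\alpha/y_n^\alpha\to(i\sigma)^\alpha$. The remaining integral over $t$ is elementary. We find, uniformly in $\tau$ and $\ell$,
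\begin{equation}\label{eq:limit}
\Phi\to1-\frac{p(\tau)}{\ell},\qquad
p(\tau)=4\pi^2(i\sigma)^{\alpha+1}D_\kappa\sum_{s\in\mathcal S}\hat A_sT_s\,L_s\!\left(e^{i\phi_s-(E_\sigma+\tau)/T_s}\right).
\end{equation}
Here $L_s(x)=x$ for pinched spectra and $L_s(x)=q_s^{-1}\ln(1+q_sx)$ for Fermi--Dirac spectra.

\subsubsection{Crossing of the cut}

We now choose the phases so that
\begin{equation}\label{eq:pcond}
p(0)=\ell_0\equiv4\pi^2|D_\kappa|\,B>0,\qquad \re p'(0)<0 .
\end{equation}
For pinched spectra, we choose them so that every term of $p(0)$ is positive. Then $p'(0)<0$, and
\begin{equation}\label{eq:Bp}
B=\sum_{s\in\mathcal S}|\hat A_s|\,T_s .
\end{equation}
For Fermi--Dirac spectra, we set
\begin{equation}
\theta_s=2\arcsin\left(\tfrac12\,q_se^{-E_\sigma/T_s}\right),\qquad
\epsilon_s=\mathrm{sgn}(\sigma D_\kappa\hat A_s),\qquad
\phi_s=\epsilon_s\,\frac{\pi+\theta_s}{2}.
\end{equation}
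By the definition of $E_\sigma$ we have $0<\theta_s\le\pi/3$, so $|\phi_s|\le2\pi/3$ as required. At $\tau=0$ the argument of the logarithm in $L_s$ equals $e^{i\epsilon_s\theta_s}$. With $(i\sigma)^3=-i\sigma$, this gives
\begin{equation}\label{eq:BFD}
B=\sum_{s\in\mathcal S}\frac{|\hat A_s|\,T_s\,\theta_s}{q_s},\qquad
\re p'(0)=-4\pi^2|D_\kappa|\sum_{s\in\mathcal S}\frac{|\hat A_s|\sin\theta_s}{q_s}<0 .
\end{equation}

Shrink $\rho$ so that $p$ is one-to-one on the disk. For $\ell$ in a small interval around $\ell_0$, the equation $p(\tau)=\ell$ has a single root. By Eq.~\eqref{eq:pcond}, its real part decreases strictly with $\ell$ and vanishes at $\ell_0$. By Rouch\'e's theorem, for large $n$ the exact $\Phi$ also has a single root $\tau_n(\ell)$ in the disk. It is continuous in $\ell$ and converges uniformly to the limiting root.

It remains to locate the cut. If $E_\sigma=0$, the cut $\re z=0$ is exactly the line $\re\tau=0$. If $E_\sigma>0$, the cut hanging from a pole $E_m$ is the arc
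\begin{equation}
\re E=\frac{|E|^2}{|E_m|^2}\,\re E_m,\qquad |E|\le|E_m| .
\end{equation}
All such arcs lie in $\re\tau\le0$. Consider the first pole with $\re E_m=E_\sigma$ and $\sigma\,\im E_m>y_n+\rho$. Its arc crosses the entire disk at $\re\tau=O(1/y_n)$.

In both cases, $\tau_n(\ell)$ starts on the physical sheet and ends beyond a cut. At its first contact with a cut, $\re\tau_n\to0$, which implies $\ell\to\ell_0$ and $\tau_n\to0$. We have thus proved the following.

\begin{result}\label{res:term}
Let the species with $\sigma_s=\sigma$ be all pinched or all Fermi--Dirac, and let those with the largest exponent $\alpha$ have rationally independent inverse temperatures. Along every direction satisfying Eq.~\eqref{eq:generic}, there are infinitely many termination points. For each large $n$, a simple mode lies on the physical sheet for $k$ just below $k_n$ and reaches a cut at
\begin{equation}\label{eq:kn}
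k_n=2\pi\sqrt{|D_\kappa|\,B\,y_n^\alpha}\;[1+o(1)],\qquad
\omega=k_n+\frac{\sigma a}{E_\sigma+i\sigma y_n+o(1)},
\end{equation}
with $B$ given by Eq.~\eqref{eq:Bp} or Eq.~\eqref{eq:BFD}.
\end{result}

The mass splitting sets the damping rate at termination, $a/y_n$. It does not enter $k_n$ at leading order.

\section{Explicit examples}\label{sec:ex}

\subsection{A degeneracy line}

Consider the energy-integrated DLN $\sum_sA_s\int f_s\,dE=\mu_0(1+2v_z)/4\pi$, and use units with $\mu_0=1$. Define $I_n=\langle(1+2v_z)\,v_z^n/(\omega-k_zv_z)\rangle$, where brackets denote the average over the sphere. For $\bk$ along the $z$ axis,
\begin{equation}
\Phi_f=\left[(1-I_0)(1+I_2)+I_1^2\right]\left[1+\tfrac12(I_0-I_2)\right]^2 .
\end{equation}
At $\bk=0$ we have $(I_0,I_1,I_2)=(1,\tfrac23,\tfrac13)/\omega$, so that
\begin{equation}
\Phi_f(\omega,0)=\left(1-\frac1{3\omega}\right)^2\left(1+\frac1{3\omega}\right)^2 .
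\end{equation}
There is a double root at $\omega_0=1/3$, with $\partial_\omega^2\Phi_f=72$ and $\psi\cdot v=1-v_z$. Varying the $I_n$ gives $\delta\Phi=-8(\delta I_0-2\delta I_1+\delta I_2)$. Hence $c=8$, and
\begin{equation}
\partial_{k_z}\Phi_f=-72\,\langle(1+2v_z)(1-v_z)^2v_z\rangle=-\frac{144}{5}.
\end{equation}
The degeneracy is regular, and $\Sigma$ is tangent to the plane $k_z=0$.

Its fate depends on how the DLN is shared between neutrinos and antineutrinos. We assume normal ordering, specify the neutrinos, and let thermal antineutrinos carry the remainder.

First let the neutrinos be an isotropic Maxwell--Boltzmann gas, with $A=\mu_\nu/(8\pi T^3)$. Then $\Lambda=54\mu_\nu/T^3$. Restoring units, Eq.~\eqref{eq:gap} gives
\begin{equation}
\min|\omega_+-\omega_-|\simeq\frac{\sqrt{48\pi\,|\mu_\nu|\,w_T^3}}{\mu_0}.
\end{equation}

Now let $\nu_e$ and $\nu_\mu$ have the same thermal spectrum and density, but different fluxes along $x$. Then $D_{\rm low}=d\,v_x/4\pi$ with $d\neq0$, and $\Lambda(0)=0$. We move along $\Sigma$ in the $k_x$ direction. By reflection symmetry, $\omega_f$, $k_z$, $\psi^0$, $\psi^y$ and $\psi^z$ are unchanged at first order. The $x$ component of $\psi^\mu=\chi_f^{\mu\nu}\psi_\nu$ reads
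\begin{equation}
\psi^x=-3\psi^x\langle(1+2v_z)v_x^2\rangle+9k_x\langle(1+2v_z)(1-v_z)v_x^2\rangle=-\psi^x+\frac95\,k_x ,
\end{equation}
so $\psi^x=9k_x/10$. Inserting this in Eq.~\eqref{eq:Lambda},
\begin{equation}
\partial_{k_x}\Lambda=81\,d\left[12\,\langle v_x^2(1-v_z)^2\rangle-\frac95\,\langle v_x^2(1-v_z)\rangle\right]=81\,d\left(\frac{24}5-\frac35\right)\neq0 .
\end{equation}
By Result~\ref{res:deg}(b), this plasma has a line of exact degeneracies for every sufficiently small nonzero mass splitting. The two plasmas have the same fast limit, yet near this point only the second retains any degeneracy.

\subsection{An isotropic thermal gas}

For an isotropic gas of $\nu_e$ alone, $D_\kappa=\mu$ and $y_n\simeq2\pi nT$. A pinched spectrum has $\hat A=\mu/[4\pi\Gamma(\alpha+1)T^{\alpha+1}]$, and Eq.~\eqref{eq:kn} becomes
\begin{equation}
k_n\simeq\mu\,\sqrt{\frac{\pi}{\Gamma(\alpha+1)}}\;(2\pi n)^{\alpha/2}.
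\end{equation}
For a Maxwell--Boltzmann spectrum this is $k_n\simeq\sqrt{2\pi^3}\,n\mu$.

A Fermi--Dirac spectrum with $\eta=0$, whose homogeneous modes were studied in Ref.~\cite{KostDuan}, has $\hat A=\mu/[6\pi\zeta(3)T^3]$ and $\theta=\pi/3$. Therefore
\begin{equation}
k_n\simeq\sqrt{\frac{8\pi^4}{9\,\zeta(3)}}\;n\mu .
\end{equation}
In each case the mode ends at $\re\omega=k_n$, with damping rate $w_T/2\pi n$ to leading order. Termination thus requires neither antineutrinos, nor anisotropy, nor an instability.

\section{Summary and discussion}\label{sec:sum}

We have derived the degeneracy and termination singularities of flavor waves for the spectra commonly used to describe SN neutrinos. For degeneracies, the counting argument of Ref.~\cite{Fiorillo} is replaced by a criterion. The surviving lines follow the zeros of the integral $\Lambda$ in Eq.~\eqref{eq:Lambda}, which is built from the fast-limit polarization and the DLN of the softest particles. Such lines are absent when that DLN has no angular crossing, and they do exist in the example of Sec.~\ref{sec:ex}.

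Termination is governed by the opposite end of the spectrum. The most energetic neutrinos leave a singularity exactly on the light cone. Infinitely many modes accumulate there, and there are infinitely many termination points, located by Eq.~\eqref{eq:kn}. For a finite sum of Gaussians or Lorentzians, by contrast, $\Phi$ is analytic in a strip below the real axis~\cite{KostDuan,Fiorillo}, so its zeros cannot accumulate at a real frequency.

The position of a cut is a convention, and a terminated mode continues on the adjacent sheet, as is familiar in relativistic kinetic theory~\cite{Romatschke,Bajec}. The singular point itself has a consequence that involves no convention. The response of the collective field to an external kick has the Laplace transform $(1-\chi)^{-1}-1$. If this response were a finite sum of modes plus an exponentially decaying remainder, $\chi$ would be meromorphic near $\omega=k$, which Sec.~\ref{sec:cone} excludes. A thermal neutrino plasma therefore does not relax exponentially. An analogous obstruction is known for relativistic electron plasmas~\cite{Young}.

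Our results have a limited range. Result~\ref{res:deg} concerns the degeneracies inherited from regular superluminal points of the fast limit, and does not exclude others. Results~\ref{res:tower} and~\ref{res:term} are asymptotic in $n$ and do not enumerate all modes. The positions of individual modes also rely on the analytic form of the spectra, whereas the singularity on the light cone does not. Finally, we have neglected collisions, which will matter once their rate exceeds the gap~\eqref{eq:gap} or the damping rates~\eqref{eq:tower}.

\end{document}
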